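\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\HS}{\mathit{HS}}

\begin{document}

\title[Ergodicity of SNLS without damping]
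{Ergodicity without damping for stochastic Schr\"odinger equations with a localized nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of the undamped defocusing stochastic nonlinear Schr\"odinger equation (SNLS) on $\R^d$, $d\ge3$, with a localized non-degenerate additive noise and a nonlinearity acting in a bounded region. Every power up to and including the energy-critical one is allowed. Although the noise injects mass at a constant rate, we show that there is a unique stationary outgoing solution, and that solutions with localized data converge to it locally in space, in total variation. Neither smallness nor symmetry is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stochastic nonlinear Schr\"odinger equations without damping}

We study the behavior as $t\to\infty$ of solutions to the following stochastic nonlinear Schr\"odinger equation (SNLS):
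\begin{equation}\label{SNLS}
\begin{cases}
i\dt u+\Delta u=a(x)|u|^{p-1}u+\phi\xi\\
u|_{t=0}=u_0,
\end{cases}
\qquad (t,x)\in\R_+\times\R^d.
\end{equation}
Here $d\ge3$, $\xi$ is a complex space-time white noise, $\phi$ is a complex-linear operator on $L^2(\R^d)$, and $a\ge0$. We write $\N(u)=a|u|^{p-1}u$ and $S(t)=e^{it\Delta}$.

We begin with the deterministic equation with $a\equiv1$. Its scaling symmetry preserves the $L^2$-norm when $p=1+\frac4d$ (the mass-critical case) and the $\dot H^1$-norm when $p=1+\frac4{d-2}$ (the energy-critical case). Set
\[
q=\frac{2(d+2)}{d-2}\qquad\text{and}\qquad r=\frac{2(d+2)}d.
\]
In the energy-critical case, every solution $U\in C(I;\dot H^1)\cap L^q(I\times\R^d)$ conserves its energy and satisfies
\begin{equation}\label{bound}
\|U\|_{L^q(I\times\R^d)}\le C(K)\|U(t_0)\|_{\dot H^1}
\qquad\text{if }\|U(t_0)\|_{\dot H^1}\le K.
\end{equation}
This is the main result of \cite{CKSTT,RV,V}, combined with the small data theory. It describes the dynamics completely: solutions exist for all time and they scatter.

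For the stochastic equation with $a\equiv1$, the first half of this description is known. Global well-posedness is due to de Bouard and Debussche \cite{dBD} for energy-subcritical powers, and to Oh and Okamoto \cite{OO} at the mass-critical regularity and, for $d\le6$, at the energy-critical regularity. The second half cannot hold as it stands, since
\begin{equation}\label{mass}
\E\|u(t)\|_{L^2}^2=\|u_0\|_{L^2}^2+2t\|\phi\|^2_{\HS(L^2;L^2)}.
\end{equation}
We ask what takes the place of scattering.

Earlier works remove the growth \eqref{mass} by adding a damping term. Debussche and Odasso \cite{DO} proved unique ergodicity for the damped cubic equation on an interval. On $\R^d$, invariant measures for the damped equation were constructed in \cite{EKZ}, and their uniqueness and mixing were shown in \cite{BFZ,NS} for $d\le3$ and large damping. Very recently, Nersesyan and Pan \cite{NP} treated arbitrary positive damping for the cubic equation on $\R$, and Liu, Lu, and Shi \cite{LLS} treated the damped cubic equation on $\mathbb T^3$ with a degenerate noise. See also \cite{CXZ} for localized damping and a bounded noise. Without damping, the results closest in spirit to ours concern finitely many nonlinear oscillators coupled to linear wave fields \cite{JP,EPR}.

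In this paper, we show that dispersion alone makes \eqref{SNLS} ergodic when the nonlinear medium occupies a bounded region. Fix an open ball $B$ centered at the origin, of any radius. We assume the following.
\begin{itemize}
\item[(A1)] $a\in C_c^\infty(B)$, $a\ge0$, and $x\cdot\nabla a\le0$.
\item[(A2)] $\jb{x}^k\phi$ is Hilbert--Schmidt from $L^2(\R^d)$ to $H^1(\R^d)$ for every $k\ge0$.
\item[(A3)] The range of $\phi$ contains $C_c^\infty(B')$ for some open ball $B'\supset\overline B$.
\end{itemize}
For example, (A2) and (A3) hold for $\phi=\varrho(x)\jb{\nabla}^{-\sigma}$, where $\sigma>1+\frac d2$ and $\varrho$ is a Schwartz function with no zeros in $B'$.

Let $W$ be a two-sided cylindrical Wiener process with $\xi=\dt W$. Solutions to \eqref{SNLS} are understood in the mild sense:
\[
u(t)=S(t)u_0-i\int_0^tS(t-s)\N(u)(s)\,ds-i\int_0^tS(t-s)\phi\,dW(s).
\]
The limiting object is obtained by starting at time $-\infty$ with no incoming wave.

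\begin{definition}\label{DEF}
A \emph{radiating state} is an adapted process $u_*$, defined on some filtered probability space carrying $W$, such that $(u_*,\xi)$ is stationary in time, the paths of $u_*$ belong to $C(\R;H^1_\loc)\cap L^r_\loc(\R;W^{1,r}_\loc)\cap L^q_\loc(\R\times\R^d)$, we have $\E\int a|u_*(0)|^{p+1}dx<\infty$, and
\begin{equation}\label{out}
u_*(t)=-i\int_{-\infty}^tS(t-s)\N(u_*)(s)\,ds-i\int_{-\infty}^tS(t-s)\phi\,dW(s).
\end{equation}
\end{definition}

Since $d\ge3$, both integrals converge locally in space; see Section \ref{SEC:2}. We can now state our result.

\begin{theorem}\label{THM}
Let $d\ge3$ and $1<p\le1+\frac4{d-2}$, and assume \textup{(A1)--(A3)}.

\smallskip\noindent
\textup{(i) (global well-posedness).} For every $u_0\in H^1(\R^d)$, \eqref{SNLS} has a unique global solution in the class $C_tH^1_x\cap L^r_{t,\loc}W_x^{1,r}\cap L^q_{t,\loc}L^q_x$.

\smallskip\noindent
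\textup{(ii) (stationary state).} There exists a radiating state $u_*$. The law $P_*$ of its restriction to $\R_+\times B$ is the same for all radiating states.

\smallskip\noindent
\textup{(iii) (mixing).} If $u_0\in H^1$ and $\jb{x}^ku_0\in L^2$ for every $k$, then
\[
\lim_{t\to\infty}\big\|\mathrm{Law}\big(u(t+\cdot)|_{\R_+\times B}\big)-P_*\big\|_{\mathrm{TV}}=0.
\]

\noindent
\textup{(iv) (ergodic theorem).} For every $u_0\in H^1$ and every bounded continuous function $f$ on $C(\R_+;L^2(B))$,
\[
\lim_{T\to\infty}\frac1T\int_0^Tf\big(u(t+\cdot)\big)\,dt=\int f\,dP_*\qquad\text{in probability}.
\]
\end{theorem}

Part (iii) concerns the entire future trajectory. If the range of $\phi$ contains $C_c^\infty(\R^d)$, as for $\phi=e^{-|x|^2}\jb{\nabla}^{-\sigma}$, then $B$ may be taken arbitrarily large. The law of $u_*$ on $\R\times\R^d$ is then unique, and (iii) and (iv) hold on every ball.

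The radiating state is constructed by time averaging. The Morawetz inequality \cite{LS} replaces the dissipation, and a bubble-counting argument transfers \eqref{bound} to the variable coefficient $a$. For uniqueness, we view \eqref{SNLS} on $B$ as an equation with memory and compare different pasts by Girsanov's theorem, as in \cite{EMS,BM}. There are two difficulties.

The first is that the difference of two solutions is too rough to be absorbed into the noise, and \eqref{bound} provides no moment bounds for a Foias--Prodi estimate. We use instead the fact that a wave emitted in $B$ is smooth after any positive delay, so that it can be cancelled by a smooth control. By letting the delays shrink to zero, we make the two solutions agree exactly on $B$ after a finite time. The use of infinitely many shrinking time steps is borrowed from control theory \cite{LR}.

The second difficulty is specific to $d=3$. The wave emitted before time $0$ is a priori only $O(t^{1-d/2})$ on $B$, and Girsanov's theorem needs it to be square integrable in $t$. For general processes with memory, uniqueness can fail just beyond square summability \cite{BHS}. We exclude the logarithmic divergence by combining the gauge symmetry $u\mapsto e^{i\theta}u$ with a square function estimate. This argument is in the spirit of the Mermin--Wagner theorem \cite{MW}.

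\begin{remark}
(i) We do not treat the case $a\equiv1$. There the outgoing waves continue to interact, and we are unable to show that they do not return. We also obtain no rate in Theorem \ref{THM}\,(iii).

\noindent
(ii) The condition $x\cdot\nabla a\le0$ enters only through the Morawetz inequality. The condition (A3) is not needed for part (i) or for the existence of $u_*$.
\end{remark}

\section{Preliminary results}\label{SEC:2}

Implicit constants may depend on $d,p,a,\phi,B,B'$. We fix $\chi\in C_c^\infty(B')$ equal to $1$ near $\overline B$, and we write $P_N$, $P_{\le N}$ for smooth Littlewood--Paley projections. Given an interval $I$, set
\begin{align*}
X(I)&=C(I;H^1(\R^d))\cap L^r(I;W^{1,r}(\R^d))\cap L^q(I\times\R^d),\\
Y(I)&=L^r(I;W^{1,r}(B))\cap L^q(I\times B),\\
Z(I)&=L^{r'}(I;W^{1,r'}(\R^d)),
\end{align*}
and let $\I_{t_0}F(t)=-i\int_{t_0}^tS(t-s)F(s)\,ds$. The Strichartz estimates \cite{KT} and Sobolev's inequality give the following bounds.

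\begin{lemma}\label{LEM:Str}
Uniformly in $I$ and $t_0\in I$, we have
\begin{align*}
\|S(t)f\|_{L^r_{t,x}}&\les\|f\|_{L^2},&
\|\I_{t_0}F\|_{C_tL^2_x\cap L^r_{t,x}}&\les\|F\|_{L^{r'}_{t,x}},\\
\|S(t)f\|_{X(I)}&\les\|f\|_{H^1},&
\|\I_{t_0}F\|_{X(I)}&\les\|F\|_{Z(I)}.
\end{align*}
\end{lemma}

Note that $\frac1{r'}-\frac1r=\frac2{d+2}$, $(p-1)\frac{d+2}2\le q$, and $2p\le q$. For $|I|\le1$, H\"older's inequality therefore yields
\begin{gather}
\|\N(u)\|_{Z(I)}\les\|u\|_{L^q}^{p-1}\|u\|_{Y(I)},\qquad
\|\N(u)\|_{L^2}\les\|u\|_{L^q}^p,\label{N1}\\
\|\N(u)-\N(v)\|_{L^{r'}}\les\big(\|u\|_{L^q}+\|v\|_{L^q}\big)^{p-1}\|u-v\|_{L^r},\label{N2}
\end{gather}
where the Lebesgue norms are taken over $I\times B$.

The next lemma says that a localized wave becomes smooth, and that the part which has left $B$ has only a smooth effect on $B$.

\begin{lemma}\label{LEM:ker}
\textup{(i)} For every ball $D$, integer $k\ge0$, and $t>0$,
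\[
\|S(t)f\|_{C^k(D)}\les_{k,D}t^{-\frac d2}(1+t^{-k})\|\jb{x}^kf\|_{L^1}.
\]
\textup{(ii)} If $f\in L^2$ is supported in $B$, then, uniformly in $0<s,t\le1$,
\[
\|S(t)(1-\chi)S(s)f\|_{C^k(B)}\les_k\|f\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Part (i) follows by differentiating the kernel $K_t(x)=(4\pi it)^{-d/2}e^{i|x|^2/4t}$. For (ii), completing the square shows that $S(t)(1-\chi)S(s)$ has the kernel
\[
K_{t+s}(x-y)\,\big(1-S(\sigma)\chi\big)\Big(\frac{sx+ty}{s+t}\Big),\qquad\sigma=\frac{st}{s+t}\le s+t.
\]
If $x,y\in B$, then $\frac{sx+ty}{s+t}\in B$. Taylor's formula in $\sigma$ gives $\|1-S(\sigma)\chi\|_{C^k(B)}\les\sigma^M$ for every $M$. This absorbs all negative powers of $s+t$.
\end{proof}

We take $W=\sum_n\beta_ne_n$, where $\{e_n\}$ is an orthonormal basis of $L^2(\R^d)$ and the real and imaginary parts of the $\beta_n$ are independent two-sided Brownian motions. The increments of $W$ before time $t$ are $\F_t$-measurable, and those after time $t$ are independent of $\F_t$. For $t>t_0$, set
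\[
\Psi_{t_0}(t)=-i\int_{t_0}^tS(t-s)\phi\,dW(s),\qquad
\Phi_{t_0}(t)=-i\int_{-\infty}^{t_0}S(t-s)\phi\,dW(s).
\]
The sum $\Psi_{-\infty}=\Phi_{t_0}+\Psi_{t_0}$ does not depend on $t_0$ and is stationary.

\begin{lemma}\label{LEM:sconv}
\textup{(i)} Almost surely, $\Psi_{t_0}\in X([t_0,T])$ for every finite $T>t_0$.

\noindent
\textup{(ii)} Almost surely, $\Phi_{t_0}$ is a smooth solution of the linear Schr\"odinger equation on $(t_0,\infty)\times\R^d$. For every ball $D$, $k\ge0$, and $\ell\ge1$,
\[
\E\bigg[\sup_{t\ge t_0+\ell}\|\Phi_{t_0}(t)\|_{C^k(D)}^2+\int_{t_0+\ell}^\infty\|\Phi_{t_0}(t)\|^2_{C^k(D)}dt\bigg]\les_{k,D}\ell^{2-d}.
\]
\end{lemma}

\begin{proof}
By \cite[Lemma 2.2]{OO}, $\Psi_{t_0}$ belongs locally in time to $C_tH^1_x$ and to $L^\gamma_tW_x^{1,\rho}$ for $\gamma<\infty$ and $2\le\rho\le\frac{2d}{d-2}$. With Sobolev's inequality, this gives (i). It\^o's isometry, Lemma \ref{LEM:ker}\,(i), and (A2) give
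\[
\E\|\Phi_{t_0}(t)\|_{H^k(D)}^2\les\int_{t-t_0}^\infty s^{-d}(1+s^{-2k})\,ds.
\]
Since $\dt\Phi_{t_0}=i\Delta\Phi_{t_0}$, part (ii) follows from Sobolev's inequality in $(t,x)$.
\end{proof}

Since $\N(u)$ depends only on $u|_B$, we formulate the local theory on $B$.

\begin{lemma}\label{LEM:LWP}
For $y\in Y_\loc([t_0,\infty))$, the equation
\[
u=y+\I_{t_0}\N(u)\quad\text{on }B
\]
has a unique maximal solution $u=\Gamma(y)\in Y_\loc([t_0,T^*))$. If $T^*<\infty$, then $\|u\|_{Y([t_0,T^*))}=\infty$. The solution up to time $t$ is a Borel function of $y$ up to time $t$.
\end{lemma}

\begin{proof}
Suppose that $\|y\|_{Y(I)}\le\delta$, with $\delta$ small and $|I|\le1$. The closed ball of radius $2\delta$ in $Y(I)$ is complete for the $L^r(I\times B)$-distance. By Lemma \ref{LEM:Str}, \eqref{N1}, and \eqref{N2}, the right-hand side defines a contraction on this ball. Uniqueness follows from \eqref{N2} on short intervals, and measurability from the Picard iteration. If $T^*$ and $\|u\|_{Y([t_0,T^*))}$ are finite, we can restart at $T^*$ with $y+\I_{t_0}(\ind_{[t_0,T^*)}\N(u))$ in place of $y$.
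\end{proof}

We will apply this lemma in the following setting. Let $v_0\in H^1$ and a smooth function $z$ on $I\times\overline B$, $I=[t_0,t_1]$, be $\F_{t_0}$-measurable. Set
\begin{equation}\label{uv}
u=\Gamma\big(z+S(t-t_0)v_0+\Psi_{t_0}\big),\qquad
v=S(t-t_0)v_0+\Psi_{t_0}+\I_{t_0}\N(u).
\end{equation}
Then $v$ is defined on $\R^d$, and $u=z+v$ on $B$. When $z=0$, $v$ solves \eqref{SNLS}. Define
\begin{align*}
\V&=\int a|u|^{p+1}dx,&H&=\frac12\|\nabla v\|_{L^2}^2+\frac{\V}{p+1},\\
\mathcal M&=2\,\mathrm{Im}\int\overline v\,\nabla\jb{x}\cdot\nabla v\,dx,&
\mathcal D&=\int\frac{|v|^2+|\nabla v|^2}{\jb{x}^7}dx+\V.
\end{align*}
The following lemma is proved in Appendix \ref{SEC:A}.

\begin{lemma}\label{LEM:ito}
Before the maximal time of existence, and up to continuous local martingales, we have
\begin{equation}\label{dH}
dH\le\Big(\mathrm{Re}\int\N(u)\overline{\dt z}\,dx+C+C\V^{\frac{p-1}{p+1}}\Big)dt.
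\end{equation}
If $z=0$, we also have $d\|v\|_{L^2}^2\le C\,dt$ and $d\mathcal M\ge(c\mathcal D-C)\,dt$, with $c>0$.
\end{lemma}

\section{Global well-posedness}

In Subsection \ref{SUB:det}, we prove a short-time version of \eqref{bound} which allows for the coefficient $a$ and a small perturbation. In Subsection \ref{SUB:gwp}, we apply it to \eqref{SNLS}, treating the stochastic convolution as a perturbation as in \cite{OO}.

\subsection{NLS with a coefficient and a perturbation}\label{SUB:det}

\begin{proposition}\label{PROP:short}
Given $K\ge1$, there exist $\eps,L>0$ with the following property. Let $I$ be a compact interval, and let $v\in X(I)$ solve
\[
i\dt v+\Delta v=\N(v+y).
\]
If $|I|+\|y\|_{Y(I)}\le\eps$ and $\|\nabla v\|_{L^\infty(I;L^2)}\le K$, then $\|v\|_{Y(I)}\le L$.
\end{proposition}

We extract bubbles as in Bourgain \cite{Bo}, and we count them using the orthogonality that underlies the profile decomposition \cite{Ke}.

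\begin{proof}
In this proof, $c$ and $C$ may depend on $K$. Write $F=\N(v+y)$. By Lemma \ref{LEM:Str} and \eqref{N1}, there is a small $\eta>0$ such that, if $\eps\le\eta$ and $\|v\|_{L^q(J\times\R^d)}\le\eta$ on an interval $J\subset I$, then
\begin{equation}\label{small}
\|\nabla v\|_{L^r(J\times\R^d)}+\|F\|_{Z(J)}+\|F\|_{L^2(J\times\R^d)}\le C.
\end{equation}
It thus suffices to bound $\|v\|_{L^q(I\times\R^d)}$.

\smallskip\noindent
\emph{Step 1: bubbles.} Suppose that $\|v\|_{L^q(J\times\R^d)}=\eta$. We claim that there are $N$, $x_0$, and an interval $[t_0,t_0+cN^{-2}]\subset J$ on which
\begin{equation}\label{bubble}
|P_Nv(t,x_0)|\ge cN^{\frac{d-2}2}.
\end{equation}
By Bernstein's inequality, $\|P_{\le N_0}v\|_{L^q(J\times\R^d)}\les K(N_0^2|J|)^{1/q}$. This is at most $\eta/2$ for some dyadic $N_0\ge c|J|^{-1/2}$. Next, we have the refined Sobolev inequality
\[
\|f\|_{L^q}^q\les\|\nabla f\|_{L^r}^r\Big(\sup_NN^{-\frac{d-2}2}\|P_Nf\|_{L^\infty}\Big)^{q-r},
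\]
which follows by bounding $N|P_Nf|$ by the maximal function of $\nabla f$ and summing in $N$. Apply it to $f=(v-P_{\le N_0}v)(t)$, integrate in $t$, and use \eqref{small}. We obtain \eqref{bubble} at one time $t'\in J$, for some $N\ge c|J|^{-1/2}$. Finally, the equation and \eqref{small} give
\[
N^{-\frac{d-2}2}\|P_Nv(t)-P_Nv(t')\|_{L^\infty}\le CN^2|t-t'|+C\big(N^2|t-t'|\big)^{\frac12}.
\]
The claim follows after decreasing $c$.

\smallskip\noindent
\emph{Step 2: limits.} Fix an integer $M$. Suppose that there are $(I_n,v_n,y_n)$ as in the statement, with $\eps_n\to0$ and $\|v_n\|^q_{L^q(I_n\times\R^d)}\ge M\eta^q$. The proposition follows once we show that $M\le C$.

We may assume that $I_n=[0,T_n]$ consists of $M$ non-overlapping intervals, on each of which the $L^q$-norm equals $\eta$. Step 1 provides parameters $(N_{n,j},t_{n,j},x_{n,j})$, $1\le j\le M$, with $N_{n,j}\to\infty$. Set
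\[
V_{n,j}(t,x)=N_{n,j}^{-\frac{d-2}2}v_n\big(t_{n,j}+N_{n,j}^{-2}t,\;x_{n,j}+N_{n,j}^{-1}x\big)
\]
and $F_{n,j}=(i\dt+\Delta)V_{n,j}$. We pass to subsequences freely. The rescaled time intervals converge to an interval with interior $(\sigma_j,\sigma_j')\supset(0,c)$, possibly unbounded. By scaling and \eqref{small}, the norms
\[
\|V_{n,j}\|_{L^\infty_t\dot H^1_x\cap L^q_{t,x}},\quad\|\nabla V_{n,j}\|_{L^r_{t,x}},\quad\|F_{n,j}\|_{L^2_{t,x}},\quad\|\nabla F_{n,j}\|_{L^{r'}_{t,x}}
\]
are bounded in $n$. Hence $V_{n,j}$ converges to some $V_j$, weakly in $\dot H^1$ at each time and strongly in $L^\gamma_\loc$ in space-time for $\gamma<q$. The rescaled perturbation tends to $0$ in $L^q$. The rescaled coefficient
\[
N_{n,j}^{\frac{(d-2)(p-1)}2-2}\,a\big(x_{n,j}+N_{n,j}^{-1}x\big)
\]
converges locally uniformly to a constant $\alpha_j\in[0,\|a\|_{L^\infty}]$, which vanishes unless $p$ is energy-critical. Therefore
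\[
i\dt V_j+\Delta V_j=\alpha_j|V_j|^{\frac4{d-2}}V_j.
\]
The gradient of the right-hand side is in $L^{r'}_{t,x}$. Thus $V_j\in C_t\dot H^1_x$, and $S(-t)V_j(t)$ has a strong limit $f_j$ in $\dot H^1$ as $t\downarrow\sigma_j$. Apply \eqref{bound} to $\alpha_j^{(d-2)/4}V_j$, or the Strichartz estimate if $\alpha_j=0$. Together with \eqref{bubble} and the conservation of energy, this gives
\begin{equation}\label{Vj}
\|V_j\|_{L^q((\sigma_j,\sigma'_j)\times\R^d)}\le C,\qquad
\|V_j\|_{L^q((0,c)\times\R^d)}\ge c',\qquad
\|f_j\|_{\dot H^1}\ge c',
\end{equation}
where $C$ and $c'>0$ are independent of $M$.

\smallskip\noindent
\emph{Step 3: counting.} We may assume that, for each $j,k$, the quantity
\[
\frac{N_{n,j}}{N_{n,k}}+\frac{N_{n,k}}{N_{n,j}}+N_{n,j}^2|t_{n,j}-t_{n,k}|+N_{n,j}|x_{n,j}-x_{n,k}|
\]
either stays bounded or tends to infinity. In the first case we write $j\sim k$. This is an equivalence relation.

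If $k\sim j$, then $V_k$ is obtained from $V_j$ by a space-time translation and a scaling, which preserve the $L^q_{t,x}$-norm. For distinct $k\sim j$, the intervals $(0,c)$ correspond to disjoint time intervals for $V_j$. By the first two bounds in \eqref{Vj}, each class has at most $C$ elements.

It remains to bound the number of classes. Define unitary operators on $\dot H^1$ by
\[
T_{n,j}f(x)=N_{n,j}^{-\frac{d-2}2}\big(S(t_{n,j})f\big)\big(x_{n,j}+N_{n,j}^{-1}x\big).
\]
For $\psi\in\dot H^1$ and $t\in(\sigma_j,\sigma_j')$, Duhamel's formula gives
\[
\limsup_{n\to\infty}\big|\jb{S(-t)V_{n,j}(t)-T_{n,j}v_n(0),\psi}_{\dot H^1}\big|
\le C_M\|\nabla S(s)\psi\|_{L^r((\sigma_j,t)\times\R^d)}.
\]
The right-hand side tends to $0$ as $t\downarrow\sigma_j$. Hence $T_{n,j}v_n(0)\rightharpoonup f_j$. If $j\not\sim k$, then $T_{n,j}T_{n,k}^{-1}\to0$ in the weak operator topology. Bessel's inequality now gives $\sum_j\|f_j\|_{\dot H^1}^2\le K^2$, where the sum runs over one index from each class. By \eqref{Vj}, there are at most $C$ classes. Hence $M\le C$.
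\end{proof}

\subsection{Proof of Theorem \ref{THM}\,(i)}\label{SUB:gwp}

\begin{lemma}\label{LEM:unit}
Given $K,\eps>0$, there exists $L$ with the following property. Let $I=[t_0,t_0+1]$, and suppose that $\|v_0\|_{H^1}+\|z\|_{C^1(I\times B)}\le K$ almost surely. Then the solution \eqref{uv} exists on $I$ almost surely, and
\[
\PP\big(\|u\|_{Y(I)}+\|u\|_{L^\infty(I;H^1(B))}>L\big)\le\eps.
\]
\end{lemma}

\begin{proof}
By \eqref{dH}, the process $e^{-C_K(t-t_0)}(1+H)$ is a positive local supermartingale before the maximal time. Thus $\PP(\sup H>\lambda)\le C_K/\lambda$. Consider the event on which $\sup H$ and $\|\Psi_{t_0}\|_{X(I)}$ are at most $\lambda$. Its probability tends to $1$ as $\lambda\to\infty$, uniformly in the data. On this event, we can divide $I$ into $C(K,\lambda)$ intervals on which Proposition \ref{PROP:short} applies to $v-\Psi_{t_0}$, with $y=z+\Psi_{t_0}$. This bounds the $Y$-norm of $u$, and Lemma \ref{LEM:LWP} excludes blowup.
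\end{proof}

Theorem \ref{THM}\,(i) follows by applying Lemma \ref{LEM:unit} with $z=0$ on successive unit intervals, restricting each time to the events $\{\|u(t_0)\|_{H^1}\le K\}$.

From now on, $u$ denotes the solution to \eqref{SNLS} on $\R^d$. Its local energy is bounded on average.

\begin{lemma}\label{LEM:mor}
For $u_0\in H^1$ and $T>0$, we have $\E\int_0^T\mathcal D(t)\,dt\le C(u_0)(1+T)$.
\end{lemma}

\begin{proof}
Let $\tau\le T$ be a stopping time up to which $\|u\|_{H^1}$ and the local martingales in Lemma \ref{LEM:ito} are bounded. Since $|\mathcal M|\le\|u\|_{L^2}^2+2H$, that lemma gives
\[
c\,\E\int_0^\tau\mathcal D\,dt\le C(u_0)(1+T)+C\,\E\int_0^\tau\V^{\frac{p-1}{p+1}}dt.
\]
As $\V\le\mathcal D$, the last term can be absorbed by Young's inequality. Now let $\tau\uparrow T$.
\end{proof}

\section{Construction of a radiating state}

Let $u_0\in H^1$, and set $u(t)=u_0$ for $t<0$. Let $\vartheta_T$ be uniformly distributed on $[0,T]$ and independent of $W$. Put
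\[
u^T=u(\vartheta_T+\cdot)|_{\R\times B},\qquad W^T=W(\vartheta_T+\cdot)-W(\vartheta_T),\qquad\Psi^T=\Psi_{-\infty}(\vartheta_T+\cdot).
\]

\begin{proposition}\label{PROP:ex}
Every sequence $T\to\infty$ has a subsequence along which $u^T$ converges in law, in $C(\R;L^2(B))$, to the restriction of a radiating state.
\end{proposition}

\begin{proof}
\emph{Step 1: tightness.} Let $F=\N(u)$ and $t_0\ge2$. Set
\[
f_{\rm old}=-i\int_0^{t_0-1}S(t_0-s)F(s)\,ds,\qquad f_{\rm new}=\I_{t_0-1}F(t_0).
\]
On $I=[t_0,t_0+1]$, the solution has the form \eqref{uv} with
\begin{align*}
v_0&=S(t_0)u_0+\Psi_{t_0-1}(t_0)+\chi f_{\rm new},\\
z(t)&=(\Phi_{t_0-1}-\Phi_0)(t)+S(t-t_0)\big(f_{\rm old}+(1-\chi)f_{\rm new}\big).
\end{align*}
By Lemmas \ref{LEM:ker} and \ref{LEM:sconv}, the linear solution $z$ is smooth on $I\times\overline B$. To estimate $v_0$, we write
\[
\chi f_{\rm new}=\chi\big(u(t_0)-S(t_0)u_0-\Psi_0(t_0)-f_{\rm old}\big).
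\]
The same lemmas then give
\[
\|v_0\|_{H^1}+\|z\|_{C^1(I\times B)}\les R(t_0)+\mathcal D(t_0)^{\frac12}+\int_0^{t_0}\jb{t_0-s}^{-\frac d2}\|F(s)\|_{L^1}ds,
\]
where $R$ collects the contributions of $u_0$ and of the Gaussian terms, and $\sup_{t_0\ge2}\E R(t_0)<\infty$. We have $\|F\|_{L^1}\les1+\mathcal D$ and $\frac d2>1$. By Lemma \ref{LEM:mor}, the expectation of the right-hand side is therefore bounded on average over $t_0\in[2,T]$. Markov's inequality and Lemma \ref{LEM:unit} show that, for each $n\in\mathbb Z$,
\begin{equation}\label{tight}
\|u^T\|_{Y([n,n+1])}+\|u^T\|_{L^\infty([n,n+1];H^1(B))}
\end{equation}
is bounded in probability as $T\to\infty$. For $t>0$, we have $\dt(u+i\phi W)=i\Delta u-iF$. By \eqref{N1}, this is controlled in $L^2_tH^{-1}(B)$ by the norms \eqref{tight}. Since $\phi W$ is continuous in $H^1$, the Arzel\`a--Ascoli theorem gives tightness of $u^T$ in $C(\R;L^2(B))$.

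\smallskip\noindent
\emph{Step 2: the limit.} The law of $(W^T,\Psi^T)$ does not depend on $T$. By Skorokhod's theorem, we may assume that, along a subsequence, $(u^T,W^T,\Psi^T)$ converges almost surely to some $(u_*,W,\Psi_{-\infty})$, and that the norms \eqref{tight} have finite limits. Then $u_*\in Y_\loc(\R)$. Since $pr'<q$, we have $\N(u^T)\to\N(u_*)$ in $L^{r'}_{\loc}(\R;L^{r'})$.

A time shift by $h$ changes the law of $(u^T,\dt W^T)$ by $O(|h|/T)$ in total variation, so the limit is stationary. The increments of $W^T$ after time $t$ are independent of $u^T$ and $\dt W^T$ before time $t$, and this property passes to the limit. Fatou's lemma and Lemma \ref{LEM:mor} give $\E\int a|u_*(0)|^{p+1}dx<\infty$.

Fix $t\in\R$ and $\ell\ge1$. When $\vartheta_T+t\ge\ell$, the difference
\[
u^T(t)-\Psi^T(t)-\I_{t-\ell}\N(u^T)(t)
\]
is the sum of two terms. The first is $S(\vartheta_T+t)u_0-\Phi_0(\vartheta_T+t)$, which tends to $0$ in $L^2(B)$ in probability. The second is the Duhamel integral of $F$ over $[0,\vartheta_T+t-\ell]$. By Lemmas \ref{LEM:ker}\,(i) and \ref{LEM:mor}, its $L^2(B)$-norm has expectation $O(\ell^{1-d/2})$, uniformly for large $T$. Letting $T\to\infty$ and then $\ell\to\infty$, we obtain \eqref{out} on $B$. We extend $u_*$ to $\R^d$ by \eqref{out}. Lemmas \ref{LEM:Str}--\ref{LEM:sconv} give the regularity required in Definition \ref{DEF}.
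\end{proof}

\section{Equivalence of laws}

The past influences the future only through the linear wave that it has emitted. In this section, we compare the solutions driven by two such waves.

Let $\ZZ$ be the set of smooth solutions $z$ of $i\dt z+\Delta z=0$ on $(0,\infty)\times\R^d$ such that $z\in Y_\loc([0,\infty))$ and $\Gamma(z+\Psi_0)$ is almost surely global. For $z\in\ZZ$, let $P_z$ be the law of $\Gamma(z+\Psi_0)$ on
\[
\mathcal X=L^2_\loc([0,\infty);L^2(B)).
\]
We regard $C(\R_+;L^2(B))$ as a Borel subset of $\mathcal X$. Let $\G_{t,T}$ be the $\sigma$-field generated by the restriction of a path to $[t,T)$, and let $\G_t=\G_{t,\infty}$. Since $e^{i\theta}W$ has the same law as $W$, the set $\ZZ$ is gauge invariant, and
\begin{equation}\label{gauge}
P_{e^{i\theta}z}\text{ is the image of }P_z\text{ under }u\mapsto e^{i\theta}u.
\end{equation}

Let $\phi^{-1}f$ denote the preimage of $f$ of minimal norm. By (A3) and the closed graph theorem, there is an integer $m$ such that
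\begin{equation}\label{inv}
\|\phi^{-1}f\|_{L^2}\les\|f\|_{C^m}
\end{equation}
for all smooth $f$ supported in $\operatorname{supp}\chi$. For $1\le T\le\infty$, set
\[
\Lambda_T(z)=\int_1^T\|z(t)\|^2_{C^{m+1}(B')}\,dt.
\]

\begin{proposition}\label{PROP:eq}
Let $z,z'\in\ZZ$ and $\eps>0$. There exists $C=C(z,z',\eps)$ such that
\[
P_z(A)\le\eps+\exp\big(C+C\Lambda_T(e^{i\theta}z'-z)\big)\,P_{e^{i\theta}z'}(A)^{\frac12}
\]
for all $\theta\in\R$, $1<T\le\infty$, and $A\in\G_{1,T}$. In particular, if $\Lambda_\infty(z)$ and $\Lambda_\infty(z')$ are finite, then $P_z$ and $P_{z'}$ are equivalent on $\G_1$.
\end{proposition}

\begin{proof}
Let $u=\Gamma(z+\Psi_0)$ and $\zeta=e^{i\theta}z'-z$, and let $\delta>0$ be a small constant. Choose $\tau\in(0,1)$ such that $\|z\|_{Y([0,\tau])}+\|z'\|_{Y([0,\tau])}\le\delta$ and the event
\[
\Omega_0=\{\|u\|_{Y([0,\tau])}\le\delta\}
\]
has probability at least $1-\eps$. The process $u^\flat(t)=u(t)\ind_{\{\|u\|_{Y([0,t])}\le\delta\}}$ is adapted and satisfies $\|u^\flat\|_{Y([0,\tau])}\le\delta$. On $\Omega_0$, it agrees with $u$ up to time $\tau$.

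\smallskip\noindent
\emph{Step 1: an equation with shrinking memory.} For $k\ge0$, let $t_k=\frac{k\tau}{k+1}$ and $I_k=[t_k,t_{k+1})$. Fix a smooth function $\eta$ with values in $[0,1]$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Let $\eta_k(t)=\eta\big((t-t_k)/|I_k|\big)$. Given $G$, write $G_k=\ind_{I_k}G$ and define
\[
\mathcal JG=\sum_{k\ge0}\eta_{k+1}\,\I_0G_k.
\]
The $k$th term is supported in $I_k\cup I_{k+1}$. Since $r'\le r\le q$, Lemma \ref{LEM:Str} gives
\[
\|\mathcal JG\|_{Y([0,\tau])}\les\|G\|_{Z([0,\tau])},\qquad
\|\mathcal JG\|_{L^r_{t,x}}\les\|G\|_{L^{r'}_{t,x}},
\]
uniformly in $\tau$. For small $\delta$, the contraction argument of Lemma \ref{LEM:LWP} yields an adapted solution of
\begin{equation}\label{w}
w=\eta_0\zeta+\mathcal JG,\qquad G=\N(u^\flat+w)-\N(u^\flat),
\end{equation}
with $\|w\|_{Y([0,\tau])}\le2\delta$. We set $w=0$ and $G=0$ for $t\ge\tau$, so that \eqref{w} holds for all $t\ge0$.

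On $I_k$, $k\ge1$, we have $w=\eta_k\I_0G_{k-1}+\I_0G_k$. Hence, by \eqref{N2},
\[
\|G_k\|_{L^{r'}_{t,x}}\les\delta^{p-1}\big(\|G_{k-1}\|_{L^{r'}_{t,x}}+\|G_k\|_{L^{r'}_{t,x}}\big).
\]
For small $\delta$, this gives the deterministic bound
\begin{equation}\label{Gk}
\|G_k\|_{L^1_{t,x}}\les\|G_k\|_{L^{r'}_{t,x}}\les2^{-k}.
\end{equation}

\smallskip\noindent
\emph{Step 2: the discarded memory is smooth.} On $[0,\infty)\times\R^d$, define
\[
g=-(1-\eta_0)\zeta-\sum_{k\ge0}(1-\eta_{k+1})\,\I_0G_k.
\]
Then $w=\zeta+g+\I_0G$. Adding the equation for $u$, we find that, on $\Omega_0$,
\begin{equation}\label{couple}
u+w=\Gamma\big(e^{i\theta}z'+\Psi_0+g\big),\qquad\text{and }u+w=u\text{ for }t\ge\tau.
\end{equation}

The support of $1-\eta_{k+1}$ lies to the right of $I_k$, at distance at least $\frac12|I_{k+1}|\sim\tau(k+1)^{-2}$. On this support, $\I_0G_k$ is a linear solution. By Lemma \ref{LEM:ker}\,(i) and \eqref{Gk}, it satisfies
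\[
\|\I_0G_k(t)\|_{C^j(B')}\le C_{j,\tau}\,(k+1)^{d+2j}\,2^{-k}\jb{t}^{-\frac d2}
\]
for every $j$. For a linear solution $f$, we have
\[
(i\dt+\Delta)\big((1-\eta_k)\chi f\big)=-i\eta_k'\chi f+(1-\eta_k)[\Delta,\chi]f,
\]
and $|\eta_k'|\les\tau^{-1}(k+1)^2$. We may therefore sum in $k$. It follows that $\chi g$ is $C^1$ in $t$, is smooth in $x$, and vanishes near $t=0$. By \eqref{inv}, the adapted process
\[
h=\ind_{[0,T)}\,\phi^{-1}(i\dt+\Delta)(\chi g)
\]
satisfies the deterministic bound
\[
\int_0^\infty\|h\|_{L^2}^2\,dt\le\Lambda:=C(z,z',\tau)\big(1+\Lambda_T(\zeta)\big).
\]
We may assume that $\Lambda<\infty$.

\smallskip\noindent
\emph{Step 3: change of measure.} By Girsanov's theorem, $W+\int_0^\cdot h\,dt$ is a cylindrical Wiener process under an equivalent probability measure $\rho\,d\PP$, and $\E[\rho^{-1}]\le e^\Lambda$. Its stochastic convolution is $\widetilde\Psi=\Psi_0+\I_0(\phi h)$, which equals $\Psi_0+\chi g$ on $[0,T)$. Let
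\[
\mathcal E=\big\{\Gamma(e^{i\theta}z'+\widetilde\Psi)\in A\big\},
\]
so that $\E[\rho\ind_{\mathcal E}]=P_{e^{i\theta}z'}(A)$. By \eqref{couple}, we have $\{u\in A\}\cap\Omega_0\subset\mathcal E$ up to a null set. The Cauchy--Schwarz inequality gives
\[
P_z(A)\le\eps+\PP(\mathcal E)\le\eps+e^{\Lambda/2}P_{e^{i\theta}z'}(A)^{\frac12}.
\]
For the last assertion, take $\theta=0$ and $T=\infty$. If $P_{z'}(A)=0$, then $P_z(A)\le\eps$ for every $\eps>0$, and the roles of $z$ and $z'$ are symmetric.
\end{proof}

\section{Uniqueness and mixing}

Let $u_*$ be any radiating state, and write $F=\N(u_*)$. For an integer $n\ge0$ and $t>0$, define
\[
z_n(t)=\Phi_n(n+t)-i\int_{-\infty}^nS(n+t-s)F(s)\,ds.
\]
This is a smooth linear solution. It is $\F_n$-measurable, and its law does not depend on $n$. By \eqref{out}, we have $z_n\in Y_\loc([0,\infty))$ and
\[
u_*(n+\cdot)=\Gamma\big(z_n+\Psi_n(n+\cdot)\big)\quad\text{on }B.
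\]
Since $\Psi_n$ is independent of $\F_n$, it follows that $z_n\in\ZZ$ almost surely, and
\begin{equation}\label{markov}
\mathrm{Law}\big(u_*(n+\cdot)|_{\R_+\times B}\,\big|\,\F_n\big)=P_{z_n}.
\end{equation}
In order to use Proposition \ref{PROP:eq}, we need the following decay of the memory.

\begin{proposition}\label{PROP:mem}
Almost surely, $\Lambda_\infty(z_0)<\infty$.
\end{proposition}

\subsection{Higher-dimensional case}

The process $\|F(s)\|_{L^1}$ is stationary and has a finite moment of order $\beta=\frac{p+1}p>1$. By the ergodic theorem, $\int_{-\ell}^0\|F\|_{L^1}ds\le C_\omega\ell$ for $\ell\ge1$. Hence, for $\gamma>1$ and $t\ge1$,
\begin{equation}\label{erg}
\int_{-\infty}^0(t-s)^{-\gamma}\|F(s)\|_{L^1}\,ds\le C_{\omega,\gamma}\,t^{1-\gamma}.
\end{equation}
By Lemma \ref{LEM:ker}\,(i), we have $\|(z_0-\Phi_0)(t)\|_{C^{m+1}(B')}\le C_\omega t^{1-d/2}$. Together with Lemma \ref{LEM:sconv}\,(ii), this proves Proposition \ref{PROP:mem} for $d\ge4$.

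\subsection{Three-dimensional case}

Let $d=3$. Set $Q(s)=\int F(s,x)\,dx$, and consider the past and future averages
\[
Q_-(t)=\frac{t^{1/2}}2\int_{-\infty}^0(t-s)^{-\frac32}Q(s)\,ds,\qquad
Q_+(t)=\frac1t\int_t^{2t}Q(s)\,ds.
\]
Define
\[
\Sigma(T)=1+\int_1^T|Q_-(t)|^2\frac{dt}t.
\]
For $t\ge1$, we have $K_t=(4\pi it)^{-3/2}+O(t^{-5/2})$ in $C^{m+1}$ on bounded sets. By \eqref{erg}, $Q_-$ is bounded on $[1,\infty)$, and
\[
\|(z_0-\Phi_0)(t)\|_{C^{m+1}(B')}\les t^{-\frac12}|Q_-(t)|+C_\omega t^{-\frac32}.
\]
Consequently,
\begin{equation}\label{LS}
\Lambda_{2T}(z_0)\le C_\omega\Sigma(T)\qquad\text{for all }T\ge1.
\end{equation}
We must show that $\Sigma(\infty)<\infty$. Stationarity forces $Q_+$ to be close to $Q_-$, whereas the gauge symmetry limits how well the phase of $Q_+$ can be predicted from the past. We start with the first fact.

\begin{lemma}\label{LEM:sq}
Almost surely, $\mathcal Q:=\int_1^\infty|Q_+(t)-Q_-(t)|^2\frac{dt}t<\infty$.
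\end{lemma}

\begin{proof}
Let $\psi(s)=\ind_{[1,2]}(s)-\frac12(1-s)^{-3/2}\ind_{s<0}$ and
\[
\mathcal S_Tf(x)=\bigg(\int_1^T\Big|\int_\R\psi(s)f(x+ts)\,ds\Big|^2\frac{dt}t\bigg)^{\frac12}.
\]
Then $\mathcal Q=(\mathcal S_\infty Q(0))^2$. The kernel satisfies
\[
\int\psi=0,\qquad|\psi(s)|\les\jb{s}^{-\frac32},\qquad\|\psi(\cdot+h)-\psi\|_{L^1}\les|h|.
\]
Under these conditions, the Littlewood--Paley theorem of Benedek, Calder\'on, and Panzone \cite{BCP} states that $\mathcal S_T$ is bounded on $L^\beta(\R)$, $1<\beta<\infty$, uniformly in $T$.

We transfer this bound to $Q$ by Calder\'on's argument \cite{Ca}. Fix $T<\infty$, and write $Q=Q\ind_{[-2n,2n]}+Q'$. For $|x|\le n$,
\[
\mathcal S_TQ'(x)\le C_T\int_{|y|\ge n}|y|^{-\frac32}|Q(x+y)|\,dy,
\]
which is $O_T(n^{-1/2})$ in $L^\beta(\Omega)$. By stationarity,
\[
\|\mathcal S_TQ(0)\|_{L^\beta(\Omega)}=\Big(\frac1{2n}\E\int_{-n}^n(\mathcal S_TQ)^\beta dx\Big)^{\frac1\beta}\le C\|Q(0)\|_{L^\beta(\Omega)}+O_T(n^{-\frac12}).
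\]
Let $n\to\infty$, and then let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:mem} for $d=3$]
We condition on $\F_0$. Then $z=z_0$, $Q_-$, and $\Sigma$ are fixed, while $Q_+(t)$ is a $\G_{1,2t}$-measurable function on $\mathcal X$ for $t\ge1$. By \eqref{markov} and Lemma \ref{LEM:sq}, we may assume that $z\in\ZZ$, that \eqref{LS} holds, and that $P_z(\mathcal Q<\infty)=1$.

If $|\theta|\le\Sigma(t)^{-1/2}$, then $\Lambda_{2t}(e^{i\theta}z-z)\le C_\omega$ by \eqref{LS}. Apply Proposition \ref{PROP:eq} with $z'=z$ and $\eps=\frac14$. We obtain an integer $n$, independent of $t\ge1$, such that
\begin{equation}\label{contig}
P_z(A)\ge\tfrac12\quad\Longrightarrow\quad P_{e^{i\theta}z}(A)>\tfrac1n
\end{equation}
for all $A\in\G_{1,2t}$ and $|\theta|\le\Sigma(t)^{-1/2}$. Set
\[
\kappa(t)=\frac{|Q_-(t)|}{4n\,\Sigma(t)^{1/2}},\qquad A_t=\big\{|Q_+(t)-Q_-(t)|<\kappa(t)\big\}.
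\]
We claim that $P_z(A_t)<\frac12$. Otherwise, let $\theta_j=\frac jn\Sigma(t)^{-1/2}$ for $1\le j\le n$. By \eqref{gauge} and \eqref{contig}, each of the $n$ events
\[
\big\{|Q_+(t)-e^{-i\theta_j}Q_-(t)|<\kappa(t)\big\}
\]
has $P_z$-probability greater than $\frac1n$. The points $e^{-i\theta_j}Q_-(t)$ are at least $2\kappa(t)$ apart, so these events are disjoint. This is a contradiction.

Choose $M<\infty$ with $P_z(\mathcal Q\le M)\ge\frac34$. For each $t\ge1$, the event $\{\mathcal Q\le M\}\setminus A_t$ has $P_z$-probability at least $\frac14$. By Fubini's theorem,
\[
M\ge\int_{\{\mathcal Q\le M\}}\mathcal Q\,dP_z\ge\frac14\int_1^\infty\kappa(t)^2\frac{dt}t=\frac1{64n^2}\int_1^\infty\frac{\Sigma'(t)}{\Sigma(t)}\,dt=\frac{\log\Sigma(\infty)}{64n^2}.
\]
Thus $\Sigma(\infty)<\infty$, and \eqref{LS} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{THM}\,(ii)--(iv)}

A radiating state exists by Proposition \ref{PROP:ex}. Let $u_*$ be any radiating state, and let $P_*$ be its law on $\mathcal X$. We first show that $P_*$ is trivial on the tail $\sigma$-field $\G_\infty=\bigcap_t\G_t$.

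Let $A\in\G_\infty$. For each $n$, we can write $A=\{u:u(n+\cdot)\in A_n\}$ with $A_n\in\G_1$. By \eqref{markov} and the martingale convergence theorem,
\[
P_{z_n}(A_n)=\PP(u_*\in A\,|\,\F_n)\longrightarrow\ind_{\{u_*\in A\}}\quad\text{almost surely}.
\]
Suppose that $0<P_*(A)<1$, and let $z,z'$ be independent copies of $z_0$. Since $z_n$ and $z_0$ have the same law, there is a sequence $\eps_n\to0$ such that the probabilities of the events
\[
\big\{P_z(A_n)\ge1-\eps_n,\ P_{z'}(A_n)\le\eps_n\big\}
\]
tend to $P_*(A)(1-P_*(A))>0$. With positive probability, infinitely many of these events occur. In that case $P_z$ is not absolutely continuous with respect to $P_{z'}$ on $\G_1$. This contradicts Propositions \ref{PROP:eq} and \ref{PROP:mem}. Hence $P_*(A)\in\{0,1\}$.

Now let $z\in\ZZ$ with $\Lambda_\infty(z)<\infty$. If $A\in\G_\infty$ and $P_*(A)=0$, then $P_{z_0}(A)=0$ almost surely. The same two propositions give $P_z(A)=0$. Thus $P_z=P_*$ on $\G_\infty$. By the backward martingale theorem, applied to the densities with respect to $\frac12(P_z+P_*)$,
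\begin{equation}\label{TV}
\lim_{t\to\infty}\sup_{A\in\G_t}|P_z(A)-P_*(A)|=0.
\end{equation}

Let $u_0$ be as in part (iii), and let $z=S(t)u_0$. By part (i) and Lemma \ref{LEM:ker}\,(i), we have $z\in\ZZ$ and $\Lambda_\infty(z)<\infty$. Since $P_*$ is shift invariant, \eqref{TV} proves (iii). Taking $u_0=0$ identifies $P_*$ as a limit that does not involve $u_*$. This proves (ii).

Finally, let $u_0\in H^1$. By Proposition \ref{PROP:ex} and part (ii),
\begin{equation}\label{ces}
\lim_{T\to\infty}\frac1T\int_0^T\E f\big(u(t+\cdot)\big)\,dt=\int f\,dP_*=:\bar f
\end{equation}
for every bounded continuous $f$. Let $f_\ell(u)=\frac1\ell\int_0^\ell f(u(s+\cdot))\,ds$. Applying \eqref{ces} to $|f_\ell-\bar f|$, we get
\[
\limsup_{T\to\infty}\E|f_T(u)-\bar f|\le\int|f_\ell-\bar f|\,dP_*.
\]
By Birkhoff's theorem and tail triviality, the right-hand side tends to $0$ as $\ell\to\infty$. This proves (iv).\qed

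\appendix

\section{On the energy and Morawetz identities}\label{SEC:A}

We prove Lemma \ref{LEM:ito}. Let $\jb{\cdot,\cdot}$ be the real inner product on $L^2(\R^d)$. Set $F=\N(u)$, $v_N=P_{\le N}v$, and $F_N=\N(v_N+z)$. Then $v_N$ is an $H^1$-valued semimartingale with
\[
dv_N=i(\Delta v_N-P_{\le N}F)\,dt-iP_{\le N}\phi\,dW.
\]
On compact time intervals before the maximal time, $v_N\to v$ in $X$. Hence both $F_N$ and $P_{\le N}F$ converge to $F$ in $Z\cap L^2_{t,x}$. The functionals $H$, $\mathcal M$, and $\|v\|_{L^2}^2$ are $C^2$ on $H^1$, so It\^o's formula applies to $v_N$. The stochastic integrals and the It\^o corrections converge as $N\to\infty$, because $v_N\to v$ in $C_tH^1_x$.

The It\^o corrections for $\mathcal M$ and $\|v\|_{L^2}^2$ are bounded by $C\|\phi\|^2_{\HS(L^2;H^1)}$. By the inequalities of H\"older and Sobolev, the correction for $H$ is at most
\[
C\sum_n\Big(\|\nabla\phi e_n\|_{L^2}^2+\int a|u|^{p-1}|\phi e_n|^2dx\Big)\le C\big(1+\V^{\frac{p-1}{p+1}}\big).
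\]

Apart from $\jb{F_N,\dt z}$, the remaining drift of $H$ is
\[
\jb{-\Delta v_N+F_N,\ i(\Delta v_N-P_{\le N}F)}=\jb{F_N-P_{\le N}F,\ i(\Delta v_N-P_{\le N}F)}.
\]
Its $L^1_t$-norm is bounded by a constant times
\[
\|F_N-P_{\le N}F\|_Z\|\nabla v\|_{L^r_{t,x}}+\|F_N-P_{\le N}F\|_{L^2_{t,x}}\|F\|_{L^2_{t,x}},
\]
which tends to $0$. This proves \eqref{dH}.

Let $z=0$. The remaining drift of $\|v_N\|_{L^2}^2$ converges to $2\jb{v,-iF}=0$. Write $b=\jb{x}$. The remaining drift of $\mathcal M$ is
\[
\int\Big(4\sum_{j,k}\partial_{jk}b\,\mathrm{Re}\big(\partial_jv_N\overline{\partial_kv_N}\big)-\Delta^2b\,|v_N|^2\Big)dx+2\jb{(2\nabla b\cdot\nabla+\Delta b)v_N,\ P_{\le N}F}.
\]
Since $F\in L^2_{t,x}$, we may let $N\to\infty$. After an integration by parts, the last term becomes
\[
\frac2{p+1}\int\big((p-1)\,a\,\Delta b-2\nabla b\cdot\nabla a\big)|v|^{p+1}dx,
\]
which is at least $c\V$ by (A1). Moreover, the Hessian of $b$ is at least $\jb{x}^{-3}$, and
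\[
-\Delta^2b=\frac{(d-1)(d-3)}{\jb{x}^3}+\frac{6(d-3)}{\jb{x}^5}+\frac{15}{\jb{x}^7}.
\]
This gives $d\mathcal M\ge(c\mathcal D-C)\,dt$ up to a local martingale.\qed

\end{document}
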